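\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Blackwell's theorem for semi-Markov games]{Blackwell's renewal theorem for semi-Markov games and Markov renewal programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(t)$ be the value with time horizon $t$ of a zero-sum semi-Markov game with finitely many states and actions, whose holding times have finite means. We prove that $v(t+h)-v(t)\to gh$ for every $h$, where $g$ is the vector of mean payoffs, as long as every recurrent class of every pair of pure stationary strategies contains a holding time that is not purely atomic. No ergodicity is assumed. For one player we find the exact condition for this limit to hold: no critical class is arithmetic. For two players, nonarithmetic holding times are not enough. We deduce a turnpike theorem and, for games of perfect information with finite second moments, the convergence of $v(t)-gt$.
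\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\dots,n\}$ be a set of \emph{states}. For each state $i$ let $A_i$ be a finite nonempty set of \emph{actions}, and let $A$ be the disjoint union of these sets. Each $a\in A$ comes with a law $\Prob^a$ for a pair $(J,S)\in[n]\times(0,\infty)$, the \emph{next state} and the \emph{holding time}. We always assume that $\E^aS<\infty$. For $u:\R\to\R^n$ we write
$$Q^au(t):=\E^a\,u_J(t-S).$$
A function $r:\R\to\R$ is \emph{regular} if it vanishes on $(-\infty,0)$, is right-continuous with left limits, and its oscillations on the intervals $[k,k+1]$, $k\in\Z$, have a finite sum. The last condition holds if $r$ has bounded variation or is directly Riemann integrable. A function $f:\R^m\to\R$ is a \emph{value operator} if it is order-preserving, semialgebraic, and satisfies $f(\lambda x+c\one)=\lambda f(x)+c$ for all $\lambda>0$ and $c\in\R$. The maximum, the minimum, and the value of a matrix game are examples.

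Given regular \emph{rewards} $r^a$ and value operators $f_i:\R^{A_i}\to\R$, consider the nonlinear renewal equation
\begin{equation}\label{eq:main}
v_i(t)=f_i\Big(\big(r^a(t)+Q^av(t)\big)_{a\in A_i}\Big),\qquad v(t)=0\text{ for }t<0.
\end{equation}
If $A_i$ is the set of entries of a matrix and $f_i$ is its value, then $v(t)$ is the value with horizon $t$ of a zero-sum \emph{semi-Markov game} \cite{LalSinha}. If every $f_i$ is the maximum, then $v(t)$ is the optimal reward in a \emph{Markov renewal program} \cite{Jewell}. Here $r^a(t)$ is the expected payoff of a stage begun with $t$ units of time left. Lump sums, constant running payoffs, and terminal payoffs all give regular rewards. We will see that the \emph{gain} $g=\lim_{t\to\infty}v(t)/t\in\R^n$ always exists. The problem is to decide when
\begin{equation}\label{eq:blackwell}
\lim_{t\to\infty}\big(v(t+h)-v(t)\big)=gh\quad\text{for all }h\in\R.
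\end{equation}

With one state, one action, and unit rewards, $v$ is the renewal function, and Blackwell \cite{Blackwell} proved \eqref{eq:blackwell} for nonarithmetic $S$. The Markov renewal theorem (see \cite{Alsmeyer}) covers several states, and Jewell \cite{Jewell} used renewal theory to find the asymptotic reward of a fixed stationary policy. Optimal policies depend on the time left, however, so the linear theory does not describe $v$. For programs with unit holding times, Schweitzer and Federgruen \cite{SF77} determined exactly when $v(k)-gk$ converges along the integers; see also \cite{AG03}. Lembersky \cite{Lembersky} treated continuous-time Markov decision chains. For deterministic holding times, Allamigeon, Boyet, and Gaubert \cite{ABG} obtained the gain in general, and convergence to a periodic regime in the commensurable case. For games with unit holding times, Bewley and Kohlberg proved that the gain exists \cite{BK1} and found $v(k)$ up to an error $O(\log k)$ \cite{BK2}. As far as we know, \eqref{eq:blackwell} has not been proved for general holding time laws, even with one player.

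In section 3 we prove \eqref{eq:blackwell} for every game in which the players cannot confine the play to actions with purely atomic holding times (Theorem \ref{thm:game}). The gain may depend on the initial state. With no assumption on the holding times beyond finite means, Theorem \ref{thm:bounded} shows that the asymptotic error in \eqref{eq:blackwell} is bounded independently of $h$. In section 4 we allow arbitrary laws and give a necessary and sufficient condition for \eqref{eq:blackwell} in Markov renewal programs (Theorem \ref{thm:program}). Examples show that this theorem fails for two players, and that it fails for rewards that are not right-continuous. Section 5 has applications.

Convergence theorems for order-preserving nonexpansive maps usually require a fixed point and a compact orbit. Here $v(t)-gt$ can be unbounded and discontinuous. We do use one technique from that theory, which is to follow an extremal pair of points backwards in time. Lins \cite[Theorem 3.2]{Lins} applies it to type K maps, and its linear form appears in the proof of the Choquet--Deny lemma in \cite[Chapter XI]{Feller}. Our concave two-point test functions are of the kind used for elliptic and parabolic equations in \cite{AC,IL}, and we use a version of Ornstein's coupling (see \cite{Lindvall}).

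\section{Preliminaries}

We write $\|\cdot\|$ for the maximum norm and $i(a)$ for the state to which $a$ belongs. Let
$$p^a_j:=\Prob^a(J=j),\qquad m^a_j:=\E^a[S;J=j],\qquad \mu:=\max_a\E^aS.$$
The properties of a value operator imply that $f_i(0)=0$ and
\begin{equation}\label{eq:max}
f_i(x)-\lambda f_i(y)\le\max_{a\in A_i}(x_a-\lambda y_a)\quad\text{for all }\lambda>0.
\end{equation}
So the right side of \eqref{eq:main} is a contraction in the norm $\sup_te^{-t}\|v(t)\|$, also when restricted to a half-line $(-\infty,R]$. Hence \eqref{eq:main} has a unique locally bounded Borel solution. This solution is right-continuous with left limits, and it satisfies the equation for every $t\in\R$.

For a nonnegative function $z$ and $x\in\R$, let
$$[z]_x:=\sum_{k\ge0}\ \sup_{[x+k,\,x+k+1]}z.$$
Regular rewards are bounded and have limits $r^a(\infty)$. The function
$$\omega(t):=\max_a\osc\big(r^a,[t-2,t+2]\big)$$
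vanishes for $t<-2$ and has $[\omega]_{-2}<\infty$.

A \emph{chain} started at $(i,t)$ is a Markov process $(X_k,T_k)_{k\ge0}$ with $(X_0,T_0)=(i,t)$ that moves as follows. An action $a_k\in A_{X_k}$ is chosen as a Borel function of $(X_k,T_k)$, and then $(X_{k+1},T_k-T_{k+1})$ is drawn from $\Prob^{a_k}$. We call the $T_k$ \emph{epochs}, and we let $\sigma(x):=\min\{k:T_k<x\}$.

\begin{lemma}\label{lem:chain}
There are a constant $\kappa$ and a function $\psi$ with $\psi(\ell)\to0$ as $\ell\to\infty$ such that every chain has the following properties. The expected number of epochs in a closed interval of length at most one is at most $\kappa$ times the probability that there is one. If $T_0\ge x$, then $\Prob(T_{\sigma(x)}<x-\ell)\le\psi(\ell)$.
\end{lemma}

\begin{proof}
Let $\theta=\max_a\E^ae^{-S}<1$. Given the past, $k$ consecutive holding times have sum at most one with probability at most $e\theta^k$. Starting from the first epoch in the interval gives the first claim with $\kappa=e/(1-\theta)$. For the second, split according to the interval $[x+k,x+k+1)$ that contains the last epoch before $\sigma(x)$. This gives the bound $\psi(\ell)=\kappa\sum_{k\ge0}\max_a\Prob^a(S>k+\ell)$.
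\end{proof}

\begin{lemma}\label{lem:compare}
Let $D:\R\to\R^n$ be Borel and bounded on $(-\infty,t]$, and let $z\ge0$ be Borel. Suppose that a chain started at $(i,t)$ satisfies $D_{X_k}(T_k)\le z(T_k)+Q^{a_k}D(T_k)$ for all $k<\sigma(x)$. Then for every stopping time $\tau\le\sigma(x)$,
$$D_i(t)\le\E\,D_{X_\tau}(T_\tau)+\E\sum_{k<\tau}z(T_k)\le\E\,D_{X_\tau}(T_\tau)+\kappa[z]_x.$$
Such a chain exists if $D_j(y)\le z(y)+\max_{a\in A_j}Q^aD(y)$ for all $j$ and all $y\in[x,t]$.
\end{lemma}

\begin{proof}
Iterate the hypothesis up to time $\min(\tau,k)$, let $k\to\infty$, and apply Lemma \ref{lem:chain}. For the last claim, order the actions and always choose the first one that attains the maximum.
\end{proof}

The existence of the gain follows from the semialgebraic method of \cite{BK1}; see also \cite{Neyman}.

\begin{lemma}\label{lem:gain}
There is a constant $L$ such that $\|v(t+h)-v(t)\|\le L(1+|h|)$ for all $t,h\in\R$. The limit $g=\lim_{t\to\infty}v(t)/t$ exists, and it depends on the rewards only through the numbers $r^a(\infty)$.
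\end{lemma}

\begin{proof}
For $|h|\le1$ let $z_h=\max_a|r^a(\cdot+h)-r^a|\le\omega$. By \eqref{eq:max} and Lemma \ref{lem:compare}, there is a chain with
\begin{equation}\label{eq:shift}
v_i(t+h)-v_i(t)\le\E\sum_{k<\sigma(-1)}z_h(T_k)\le\kappa[\omega]_{-1}.
\end{equation}
Since $h$ may have either sign, the first claim follows.

For small $\lambda>0$ the vectors $p^a-\lambda m^a$ are nonnegative, with sums $1-\lambda\E^aS$. By the contraction principle, the system
\begin{equation}\label{eq:disc}
x_i=f_i\Big(\big(r^a(\infty)+(p^a-\lambda m^a)\cdot x\big)_{a\in A_i}\Big),\qquad i\in[n],
\end{equation}
has a unique solution $x(\lambda)$, and $\lambda x(\lambda)$ is bounded. The solution is semialgebraic in $\lambda$, so it has a convergent Puiseux expansion at $0$. Let $\gamma(t)=x(1/t)$ for $t\ge t_0$, where $t_0$ is large, and let $\gamma(t)=0$ otherwise. Then $\gamma(t)/t$ and $\gamma'(t)$ have a common limit $g$. By dominated convergence,
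$$Q^a\gamma(t)=p^a\cdot\gamma(t)-m^a\cdot g+o(1)=(p^a-m^a/t)\cdot\gamma(t)+o(1).$$
So $\gamma$ satisfies \eqref{eq:main} up to a bounded error that tends to zero. Lemmas \ref{lem:chain} and \ref{lem:compare}, applied to $\pm(v-\gamma)$, give $v(t)-\gamma(t)=o(t)$.
\end{proof}

We say that \eqref{eq:main} has \emph{perfect information} if each $f_i$ is the maximum or the minimum. In that case we can normalize the equation by Kohlberg's argument \cite{Kohlberg}. Since $x(\lambda)$ is semialgebraic, one choice of actions attains the extrema in \eqref{eq:disc} for all small $\lambda$. So $x(\lambda)$ is a rational function, and $x(\lambda)=g/\lambda+w+O(\lambda)$ for some $w\in\R^n$. Put
$$\alpha^a:=g_{i(a)}-p^a\cdot g,\qquad \beta^a:=w_{i(a)}-p^a\cdot w+m^a\cdot g-r^a(\infty).$$
Taking $\lambda=1/t$ in \eqref{eq:disc} shows that $f_i((-\alpha^at-\beta^a)_a)\to0$. Therefore $A_i':=\{a\in A_i:\alpha^a=0\}$ is nonempty. On the rest of $A_i$, $\alpha^a$ is positive if $f_i$ is the maximum and negative if it is the minimum. Writing $f_i'$ for the same extremum over $A_i'$, we also have
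\begin{equation}\label{eq:opt}
f_i'\big((-\beta^a)_{a\in A_i'}\big)=0.
\end{equation}
For one player these are the optimality equations of \cite{DF,SF78}.

Let $u(t):=v(t)-gt-w$ for $t\ge0$ and $u(t):=0$ for $t<0$. Substitution in \eqref{eq:main} gives $u_i(t)=f_i((z^a(t)-\alpha^at-\beta^a+Q^au(t))_a)$ for $t\ge0$, where
$$z^a(t):=r^a(t)-r^a(\infty)+\E^a\big[g_J(S-t)-w_J;\,S>t\big].$$
Extended by zero, each $z^a$ is regular and tends to $0$. Since $u(t)=o(t)$, there is a $t_1\ge0$ such that
\begin{equation}\label{eq:normal}
u_i(t)=f_i'\Big(\big(z^a(t)-\beta^a+Q^au(t)\big)_{a\in A_i'}\Big)\quad\text{for }t\ge t_1.
\end{equation}

\section{Semi-Markov games}

\begin{definition}
An action is \emph{discrete} if the law of its holding time is purely atomic. A \emph{discrete trap} is a nonempty set $I\subseteq[n]$ such that each $i\in I$ has a discrete action $a\in A_i$ with $\Prob^a(J\in I)=1$.
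\end{definition}

Thus there is no discrete trap exactly when, for every choice of one action at each state, every recurrent class uses an action that is not discrete.

\begin{theorem}\label{thm:game}
Let $v$ solve \eqref{eq:main} with regular rewards and arbitrary value operators. If there is no discrete trap, then $v(t+h)-v(t)\to gh$ as $t\to\infty$ for every $h\in\R$.
\end{theorem}

We will show that the asymptotic error in \eqref{eq:blackwell} is a bounded convex function of $h$. Convexity comes from the randomness of the holding times. Boundedness holds for every game.

\begin{theorem}\label{thm:bounded}
Let $v$ solve \eqref{eq:main} with regular rewards and arbitrary value operators. Then
$$\sup_{h\in\R}\ \limsup_{t\to\infty}\|v(t+h)-v(t)-gh\|<\infty.$$
\end{theorem}

The proof rests on the finiteness of the state space. If an increment over a gap $h$ is nearly maximal, then it stays nearly maximal along a chain. The chain returns to some state $j$, at two times that differ by an amount $s$ comparable to $h$. Exchanging the endpoints of these two increments of $v_j$ produces increments over the gaps $h+s$ and $h-s$ with the same sum. This is impossible at a point where a sufficiently concave function of $h$ touches the increments from above.

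\begin{proof}[Proof of Theorem \ref{thm:bounded}]
The function $-v$ solves an equation of the same kind, with rewards $-r^a$ and operators $x\mapsto-f_i(-x)$. So it is enough to bound $\limsup_t(v_i(t)-v_i(t-h)-g_ih)$ from above, uniformly in $h\ge0$.

\medskip\noindent
Step 1. We remove the gain and the variation of the rewards. Let $N=2/\min_a\E^a\min(S,1)$, and define a convex function $W$ on $\R$ by $W(0)=0$ and $W'(t)=-N\int_t^\infty\omega$. Its derivative is bounded and tends to $0$ at $+\infty$. For $R\ge1$ put
$$U(t)=e^{-t/R}v(t),\qquad Y(t)=U(t)-W(t)\one.$$
The constants below do not depend on $R$. Lemma \ref{lem:gain} gives $\|U\|\le3LR$, and then there is an $L_1\ge\|g\|$ such that the increments of $U$ and $Y$ over any gap $h\ge0$ have norm at most $L_1(1+h)$. By the homogeneity of $f_i$, we have $Y_i=f_i((\rho^a+Q^aY)_a)$, where
$$\rho^a(t)=e^{-t/R}r^a(t)-\E^a\big[(1-e^{-S/R})U_J(t-S)\big]-\E^a\big[W(t)-W(t-S)\big].$$

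Let $1\le h\le t$. The first two terms contribute at most $|r^a(t)-r^a(t-h)|+C_1h/R$ to $\rho^a(t)-\rho^a(t-h)$, for a constant $C_1$. The third contributes
$$-N\,\E^a\int_0^S\int_{t-h-y}^{t-y}\omega(x)\,dx\,dy.$$
Cutting $[t-h,t]$ into pieces with lengths in $[\frac12,1]$ shows that the inner integral is at least $\frac12|r^a(t)-r^a(t-h)|$ when $0\le y\le1$. By the choice of $N$, it follows that $\rho^a(t)-\rho^a(t-h)\le C_1h/R$. So $D=Y-Y(\cdot-h)$ satisfies
\begin{equation}\label{eq:D}
D_j(t)\le C_1h/R+\max_{a\in A_j}Q^aD(t)\quad\text{for }1\le h\le t.
\end{equation}

\medskip\noindent
Step 2. We define the test function. Choose $h_0\ge1$ so that $(n+1)\psi(h/(4n+2))\le\frac12$ for all $h\ge h_0$. Put
$$K=L_1(1+h_0),\qquad C_2=1+2\kappa(C_1+2L_1\mu),\qquad B=2(n+1)(4n+2)^2C_2.$$
Fix $\eta>0$, and choose $0<\delta\le\frac14$ with $(B+L_1)\delta\le\eta/2$. For $j\in[n]$, $t\le R$, and $0\le h\le\delta R$, let
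$$\Phi(j,t,h)=Y_j(t)-Y_j(t-h)-K-\eta h-\frac{2L_1h(R-t)}{R}+\frac{Bh^2}{R}.$$
The bound on the increments of $Y$ shows that $\Phi$ is bounded above, and that $\Phi\le0$ if $h\le h_0$ or $t\le R/2$.

As $R\to\infty$ we have $Y(y)=gye^{-y/R}+o(R)$ uniformly on $[0,R]$, and there the derivative of $ye^{-y/R}$ lies between $0$ and $(R-y)/R$. So for $t\ge R/2$,
$$Y_j(t)-Y_j(t-h)\le L_1h(R-t+h)/R+o(R),$$
and hence $\Phi(j,t,h)\le-\eta h/2+o(R)$. We take $R$ large enough that $\Phi\le0$ whenever $h\ge\delta R/2$.

\medskip\noindent
Step 3. We show that $M:=\sup\Phi\le0$. Otherwise there is a point with $\Phi(i,t,h)>\max(0,M-1/R)$. By Step 2, it has $h_0<h<\delta R/2$ and $t>R/2$. Start at $(i,t)$ the chain given by \eqref{eq:D} and Lemma \ref{lem:compare}. Let $b=h/(4n+2)$ and $\tau_l=\sigma(t-2lb)$ for $0\le l\le n$. Note that $t-2nb\ge h$, so \eqref{eq:D} applies at all epochs before $\tau_n$.

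Lemma \ref{lem:chain} gives $\E\tau_l\le2\kappa h$, and Wald's identity gives $\E(t-T_{\tau_l})\le\mu\,\E\tau_l$. Therefore
$$\E\,\Phi(X_{\tau_l},T_{\tau_l},h)\ge\Phi(i,t,h)-(C_1+2L_1\mu)\frac hR\,\E\tau_l\ge M-\frac{C_2h^2}{R}.$$
By the choice of $h_0$, the event that $T_{\tau_l}\ge t-(2l+1)b$ for all $l$ has probability at least $\frac12$. Since $M-\Phi\ge0$, this event contains an outcome with
$$\sum_{l=0}^n\big(M-\Phi(X_{\tau_l},T_{\tau_l},h)\big)\le\frac{2(n+1)C_2h^2}{R}=\frac{Bb^2}{R}.$$
For this outcome, two of the $n+1$ states $X_{\tau_l}$ are equal, say to $j$. Let $y_1<y_2$ be the two epochs. Then $s=y_2-y_1$ lies in $[b,h/2]$, so $h\pm s\in[0,\delta R]$. The same four values of $Y_j$ occur, with the same signs, on both sides of the identity
$$\Phi(j,y_2,h+s)+\Phi(j,y_1,h-s)=\Phi(j,y_1,h)+\Phi(j,y_2,h)+\frac{2(L_1+B)s^2}{R}.$$
The left side is at most $2M$ and the right side is at least $2M+Bb^2/R$. This is a contradiction.

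\medskip
Now fix $h\ge0$. For large $R$, the inequality $\Phi(i,R,h)\le0$ gives $Y_i(R)-Y_i(R-h)\le K+\eta h$. Since $(e^{h/R}-1)v(R-h)\to gh$, we also have
$$Y(R)-Y(R-h)=e^{-1}\big(v(R)-v(R-h)-gh\big)+o(1).$$
Letting $R\to\infty$ and then $\eta\to0$ gives the upper bound $eK$.
\end{proof}

The next lemma says that, without a discrete trap, the players cannot aim at the discontinuities of the rewards from far away.

\begin{lemma}\label{lem:equi}
If there is no discrete trap, then
$$\lim_{h\to0}\ \limsup_{t\to\infty}\|v(t+h)-v(t)\|=0.$$
\end{lemma}

\begin{proof}
Let $\nu^a$ be the law of $S$ under $\Prob^a$. Call the $k$-th step of a chain \emph{diffuse} if its holding time is not an atom of $\nu^{a_k}$. Let $I_0=\varnothing$, and let $I_{k+1}$ be the set of states at which every discrete action has $\Prob^a(J\in I_k)>0$. These sets increase, so $I_{n+1}=I_n$. The complement of $I_n$ must be empty, as it would otherwise be a discrete trap. By induction on $k$, a chain started in $I_k$ makes a diffuse step within $k$ steps with probability bounded away from zero. So, given $\epsilon>0$, there is an $N$ such that every chain makes a diffuse step within $N$ steps with probability at least $1-\epsilon$.

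Let $\nu=\sum_a\nu^a$, let $\nu_c$ be its nonatomic part, and let $\Gamma=\sum_{k\ge0}\nu^{*k}$. The Laplace transform of $\nu$ is less than one at large arguments, so $\Gamma$ is locally finite. Hence $\Gamma*\nu_c*\Gamma$ is locally finite and nonatomic.

Fix $x\in\R$. For large $\ell$, every chain started above $x+1+2\ell$ has the following properties with probability at least $1-3\epsilon$: its first epoch $y$ below $x+1+2\ell$ is at least $x+1+\ell$, the next $N$ holding times have sum less than $\ell$, and one of these $N$ steps is diffuse. On this event, a visit to $[x-\delta,x+\delta]$ with $\delta\le\frac12$ comes after a diffuse step made at or after the epoch $y$. Given $y$, the probability of such a visit is at most
$$(\Gamma*\nu_c*\Gamma)\big([y-x-\delta,\,y-x+\delta]\big).$$
This tends to zero with $\delta$, uniformly for $y\in[x,x+1+2\ell]$. By Lemma \ref{lem:chain}, we conclude that
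\begin{equation}\label{eq:aim}
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup\ \E\,\#\{k:|T_k-x|\le\delta\}=0,
\end{equation}
where the supremum is over all chains with $T_0=t$.

Now choose $x_0\ge0$ with $\kappa[\omega]_{x_0}\le\epsilon$. On a bounded interval the rewards are uniform limits of step functions. So there is a finite set $F$ such that, for $|h|\le1$, we have $z_h(y)\le\epsilon/(\kappa(x_0+2))$ at all $y\in[-1,x_0]$ whose distance from $F$ exceeds $|h|$. The expected sum in \eqref{eq:shift} is then at most $2\epsilon$, plus a constant times the expected number of epochs within $|h|$ of $F$. The lemma follows from \eqref{eq:aim}, since $h$ may have either sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
For $h\in\R$ let
$$d_i(h)=\limsup_{t\to\infty}\big(v_i(t+h)-v_i(t)-g_ih\big),\qquad d(h)=\max_id_i(h).$$
These functions are bounded by Theorem \ref{thm:bounded} and continuous by Lemma \ref{lem:equi}. We will show that $d$ is convex. Then $d$ is constant and equal to $d(0)=0$, and the inequalities $d_i(h)\le0$ and $d_i(-h)\le0$ give \eqref{eq:blackwell}.

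If $d$ is not convex, then somewhere in an interval $(h_1,h_2)$ it lies above its chord. Add $\eta(h-h_1)(h_2-h)$ to the chord, with $\eta>0$ small, and maximize the difference between $d$ and this parabola. We obtain a point $h\in(h_1,h_2)$ and numbers $c\in\R$ and $\delta>0$ such that
\begin{equation}\label{eq:touch}
d(h+y)\le d(h)+cy-\eta y^2\quad\text{for }|y|\le\delta.
\end{equation}

Apply \eqref{eq:max} with $\lambda=1+h/t$ to the equations for $v_i(t+h)$ and $v_i(t)$. Since $v(t)/t\to g$ and $Q^av(t)/t\to p^a\cdot g$, this gives
$$v_i(t+h)-v_i(t)-g_ih\le\max_{a\in A_i}\big(Q^av(t+h)-Q^av(t)-h\,p^a\cdot g\big)+o(1).$$
Under each $\Prob^a$, let $S'$ be a conditionally independent copy of $S$ given $J$ and $\lfloor S/\delta\rfloor$. Then $(J,S')$ has the same law as $(J,S)$, $|S-S'|\le\delta$, and $\E^a[S-S'\mid J]=0$. So the expression inside the maximum equals
$$\E^a\big[v_J(t+h-S')-v_J(t-S)-g_J(h+S-S')\big].$$
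The integrand is bounded by Lemma \ref{lem:gain}, and Fatou's lemma gives
$$d_i(h)\le\max_{a\in A_i}\E^a\,d_J(h+S-S').$$

Let $I=\{i:d_i(h)=d(h)\}$. By \eqref{eq:touch}, each $i\in I$ has an action $a$ with
$$d(h)\le\E^a\,d_J(h+S-S')\le\E^a\,d(h+S-S')\le d(h)-\eta\,\E^a(S-S')^2.$$
Hence $S=S'$ almost surely. This means that $S$ is a function of $J$ and $\lfloor S/\delta\rfloor$, so $a$ is discrete. Equality in the middle then shows that $J\in I$ almost surely. Thus $I$ is a discrete trap, contrary to the hypothesis.
\end{proof}

The hypothesis of Theorem \ref{thm:game} cannot be replaced by the one in Blackwell's theorem, even with a single state.

\begin{example}\label{ex:game}
Let $(\theta_1,\theta_2,\theta_3)=(0,\sqrt2,\sqrt3)$. The maximizer names $k\in\{1,2,3\}$, and then the minimizer names $l\ne k$. The holding time is $1$ or $s_{kl}$ with equal probability, where $s_{kl}$ is the fractional part of $\theta_k-\theta_l$. None of these six laws is concentrated on a lattice $c\Z$.

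Let $G=[0,\frac1{25})+\Z$, and let $\chi$ be the indicator function of $\bigcup_k(\theta_k+G)$. We claim that
$$\chi(t)=\max_k\min_{l\ne k}\tfrac12\big(\chi(t-1)+\chi(t-s_{kl})\big).$$
If $t\in\theta_k+G$, then naming $k$ yields $1$. Suppose that $\chi(t)=0$ and fix $k$. If $\chi(t-s_{kl})=1$, then $t-\theta_k\in\theta_m-\theta_l+G$ for some $m\ne l$. The six sets $\theta_m-\theta_l+G$ are disjoint, so this happens for at most one $l$, and the other choice yields $0$. This proves the claim.

Therefore, with the regular rewards $r^{kl}(t)=\E^{kl}[\chi(t-S);S>t]$ for $t\ge0$, we have $v=\chi$ on $[0,\infty)$. Here $g=0$, but $v(t+\frac12)-v(t)=-1$ at every integer $t\ge0$.
\end{example}

\section{Markov renewal programs}

In this section every $f_i$ is the maximum. We use the normalized equation \eqref{eq:normal}. Thus $\alpha^a\ge0$ for every action, and $\beta^a\ge0$ whenever $\alpha^a=0$.

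A \emph{circulation} is a vector $\pi\in\R^A_{\ge0}$ such that
\begin{equation}\label{eq:circ}
\sum_a\pi_a\big(x_{i(a)}-p^a\cdot x\big)=0\quad\text{for all }x\in\R^n.
\end{equation}
It is \emph{optimal} if $\sum_a\pi_ar^a(\infty)=\sum_a\pi_a\,m^a\cdot g$. Taking $x=g$ and $x=w$ in \eqref{eq:circ} shows that a circulation is optimal exactly when $\alpha^a=\beta^a=0$ on its support. An action is \emph{critical} if it lies in the support of an optimal circulation, and a state is \emph{critical} if it has a critical action. Sums of optimal circulations are optimal, so we may fix one, denoted $\pi$, whose support consists of all critical actions.

Draw an arc from $i(a)$ to $j$ whenever $a$ is critical and $p^a_j>0$. By \eqref{eq:circ}, the weights $\pi_ap^a_j$ form a flow that is conserved at each state, so every arc lies on a cycle. The critical states therefore split into strongly connected components with no arcs leaving them. These are the \emph{critical classes}, as in \cite{AG03,SF77}. They depend only on the laws $\Prob^a$ and the limits $r^a(\infty)$. The restriction of $\pi$ to the actions of one class is again a circulation.

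\begin{definition}
A critical class $C$ is \emph{arithmetic} if there are $c>0$ and $\phi\in\R^C$ such that $\Prob^a(S\in\phi_{i(a)}-\phi_J+c\Z)=1$ for every critical action $a$ with $i(a)\in C$.
\end{definition}

\begin{theorem}\label{thm:program}
Fix the laws $\Prob^a$ and the limits $r^a(\infty)$ of a Markov renewal program. Then \eqref{eq:blackwell} holds for all regular rewards with these limits if and only if no critical class is arithmetic.
\end{theorem}

The difficulty is that \eqref{eq:aim} can fail here, as Example \ref{ex:aim} shows. So we cannot approximate the rewards by continuous ones. Instead, we show that at most large times the nearly minimal values of $u_i$ at a critical state are closely spaced. Any larger value is then a narrow peak. Right-continuity rules out narrow peaks at bounded times, and convexity of the maximum carries this information forward.

We need two lemmas. The first is a Markov form of the Choquet--Deny lemma, with the proof from \cite[Chapter XI]{Feller}.

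\begin{lemma}\label{lem:CD}
Let $C$ be a critical class that is not arithmetic. If $V:\R\to\R^C$ is bounded and Lipschitz, and $V_{i(a)}=Q^aV$ for every critical action $a$ with $i(a)\in C$, then $V$ is a constant multiple of $\one$.
\end{lemma}

\begin{proof}
Say that there is a step of length $s$ from $i$ to $j$ if $s$ is in the support of $\Prob^a(J=j,S\in\cdot)$ for a critical $a\in A_i$. If the lengths of all closed walks in $C$ belonged to one lattice $c\Z$, then $C$ would be arithmetic, with $-\phi_j$ the length of a walk from a fixed state to $j$. So these lengths generate a dense subgroup of $\R$.

Let $h$ be the length of a closed walk through $i$, and let $M=\sup_{j,t}(V_j(t)-V_j(t-h))$. Some locally uniform limit $\tilde V$ of translates of $V$ has $\tilde V_j(t)-\tilde V_j(t-h)\le M$ everywhere, with equality somewhere. It satisfies the same equations as $V$. So equality at $(j,t)$ implies equality at $(j',t-s)$ for each step of length $s$ from $j$ to $j'$. Hence, for some $t_0$, equality holds at $(i,t_0-kh)$ for all $k\ge0$. Since $\tilde V$ is bounded, $M=0$. The same applies to $-V$, so $h$ is a period of $V$. Therefore each $V_j$ is constant, and the constants agree because $C$ is strongly connected.
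\end{proof}

By Lemma \ref{lem:gain}, we can fix $L_2>0$ such that $\|u(t+h)-u(t)\|\le L_2$ for all $t\in\R$ and $|h|\le1$.

\begin{lemma}\label{lem:valley}
Suppose that no critical class is arithmetic, and let $\epsilon,\delta\in(0,1)$. Call a positive integer $m$ \emph{good} if
$$\inf_Iu_i\le\inf_{[m-1,m+2]}u_i+\epsilon$$
for every critical state $i$ and every closed interval $I\subseteq[m-1,m+2]$ of length $\delta$. Then the good integers have density one.
\end{lemma}

\begin{proof}
Let $\lambda=2L_2/\delta$ and $U_i(t)=\inf_{|y|\le1}(u_i(t+y)+\lambda|y|)$. The infimum is unchanged if we restrict to $|y|\le\delta/2$. It follows that $U$ is $\lambda$-Lipschitz and
\begin{equation}\label{eq:envelope}
\inf_{[t-\delta/2,\,t+\delta/2]}u_i\le U_i(t)\le u_i(t).
\end{equation}
Also $U(t)=0$ for $t<-1$, and $U(t)=o(t)$. By \eqref{eq:envelope}, $m$ is good if $\osc(U_i,[m-1,m+2])\le\epsilon$ for every critical $i$.

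For a critical action $a$, let $F^a=U_{i(a)}-Q^aU$. This is a Lipschitz function. Equation \eqref{eq:normal} gives $u_{i(a)}\ge z^a+Q^au$ on $[t_1,\infty)$, so $F^a(t)\ge\inf_{[t-1,t+1]}z^a$ for large $t$. Thus the negative part of $F^a$ tends to zero. By \eqref{eq:circ},
$$\sum_a\pi_a\int_{-\infty}^RF^a(t)\,dt=\sum_a\pi_a\,\E^a\int_{R-S}^RU_J(t)\,dt=o(R).$$
Therefore $\int_0^R|F^a|=o(R)$. So for each fixed $q$, the integers $m$ with
\begin{equation}\label{eq:smallF}
\sum_{a\text{ critical}}\int_{m-q}^{m+q}|F^a|\le\frac1q
\end{equation}
have density one. It remains to show that, for some $q$, all of these integers are good.

If not, then for each positive integer $q$ there is an $m_q$ that satisfies \eqref{eq:smallF} and is not good. Since $F^a$ is Lipschitz, $F^a(m_q+t)\to0$ for every $t$. Along a subsequence, $U(m_q+\cdot)-U(m_q)$ converges locally uniformly to a Lipschitz function $V$. On each critical class $C$, Lemma \ref{lem:CD} applies to $V(\cdot+h)-V$ for every $h$. Hence there is a number $c$ with $V_i(t)=ct$ for all $i\in C$. Using \eqref{eq:circ} for the restriction of $\pi$ to $C$, we get
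\begin{align*}
0=\lim_q\sum_{i(a)\in C}\pi_aF^a(m_q)
&=\lim_q\sum_{i(a)\in C}\pi_a\,\E^a\big[U_J(m_q)-U_J(m_q-S)\big]\\
&=c\sum_{i(a)\in C}\pi_a\,\E^aS.
\end{align*}
So $V_i=0$ for every critical $i$. Then $m_q$ is good for large $q$ in the subsequence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:program}]
($\Leftarrow$) We must show that
$$\Delta:=\limsup_{t\to\infty}\ \sup_{|h|\le1}\|u(t+h)-u(t)\|$$
is zero. Fix $\epsilon\in(0,1)$ and let $\zeta(t)=\max_a\osc(z^a,[t-1,t+1])$. Choose $\ell$ with $L_2\psi(\ell)\le\epsilon$. Then choose $x\ge t_1+1$ such that $\kappa[\zeta]_x\le\epsilon$ and
\begin{equation}\label{eq:Delta}
\|u(y+h)-u(y)\|\le\Delta+\epsilon\quad\text{for }y\ge x-\ell\text{ and }|h|\le1.
\end{equation}
All chains in this part of the proof use an action that attains the maximum in \eqref{eq:normal}. If $a$ is such an action at $(j,y)$, where $y\ge x$, then for all $|h|\le1$,
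\begin{equation}\label{eq:sub}
u_j(y)-u_j(y+h)\le\zeta(y)+Q^a\big(u-u(\cdot+h)\big)(y).
\end{equation}

\medskip\noindent
Step 1. We halve the bound \eqref{eq:Delta} at critical states and good times. On a bounded interval, $u$ is a uniform limit of right-continuous step functions. So there is a $\delta\in(0,1)$ such that
$$\min\big(|u_j(y)-u_j(y-h)|,\ |u_j(y)-u_j(y+h')|\big)\le\epsilon$$
for all $j$, all $y\in[x-\ell,x]$, and all $h,h'\in[0,\delta]$. The entries of $D=2u-u(\cdot-h)-u(\cdot+h')$ are therefore at most $\Delta+2\epsilon$ on $[x-\ell,x]$, and at most $2L_2$ everywhere. Add two instances of \eqref{eq:sub}, which use the same action, and apply Lemma \ref{lem:compare} with $\tau=\sigma(x)$. For all $i$ and all $t\ge x$, we obtain
\begin{align*}
2u_i(t)-u_i(t-h)-u_i(t+h')&\le\Delta+2\epsilon+2L_2\psi(\ell)+2\kappa[\zeta]_x\\
&\le\Delta+6\epsilon.
\end{align*}
Define good integers using this $\epsilon$ and $\delta$. Taking suprema over $h$ and $h'$, and using the intervals $[t-\delta,t]$ and $[t,t+\delta]$ in Lemma \ref{lem:valley}, gives
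\begin{equation}\label{eq:half}
u_i(t)-u_i(t+h)\le\Delta/2+4\epsilon\quad\text{for }|h|\le1,
\end{equation}
provided that $t\ge x$, $i$ is critical, and $\lfloor t\rfloor$ is good. Call such pairs $(i,t)$ \emph{favorable}.

\medskip\noindent
Step 2. We show that, for large $R$, a chain started above $2R$ visits a favorable pair with probability at least $1/(6\kappa\mu)$. Let $N_a$ be the expected number of uses of $a$ at epochs in $[R,2R)$. Then $\sum_aN_a\le\kappa(R+1)$, and $N_a=0$ unless $\alpha^a=0$. Summing over the steps between $\sigma(2R)$ and $\sigma(R)$ gives
\begin{align*}
\sum_aN_a\big(\xi_{i(a)}-p^a\cdot\xi\big)&=O(1)\quad\text{for each }\xi\in\R^n,\\
\sum_aN_a\beta^a&=o(R),\\
\sum_aN_a\,\E^aS=\E\big(T_{\sigma(2R)}-T_{\sigma(R)}\big)&\ge R/4,
\end{align*}
uniformly in the starting point. The first sum telescopes. The second line follows from \eqref{eq:normal}, because $z^a\to0$ and $\sup_{y\le2R}\|u(y)\|=o(R)$. The third holds once $\psi(R/2)\le\frac12$.

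So every limit point of $(N_a/R)_a$ as $R\to\infty$ is an optimal circulation of total mass at least $1/(4\mu)$. For large $R$, the expected number of epochs in $[R,2R)$ at critical states is therefore at least $R/(5\mu)$. By Lemmas \ref{lem:chain} and \ref{lem:valley}, those that are not favorable contribute $o(R)$. By the strong Markov property, the favorable ones contribute at most $\kappa(R+1)$ times the probability of visiting a favorable pair. This proves the claim.

\medskip\noindent
Step 3. Fix such an $R>x$, and choose $i$, $t>2R$, and $|h|\le1$ with $u_i(t)-u_i(t+h)\ge\Delta-\epsilon$. Start a chain at $(i,t)$, and stop it at the first favorable pair or at $\sigma(x)$, whichever comes first. Let $P$ be the probability that it stops at a favorable pair. By Lemma \ref{lem:compare}, \eqref{eq:Delta}, \eqref{eq:sub}, and \eqref{eq:half},
$$\Delta-\epsilon\le P(\Delta/2+4\epsilon)+(1-P)(\Delta+\epsilon)+L_2\psi(\ell)+\kappa[\zeta]_x.$$
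Thus $P\Delta\le14\epsilon$, and Step 2 gives $\Delta\le84\kappa\mu\epsilon$. Since $\epsilon$ is arbitrary, $\Delta=0$.

\medskip\noindent
($\Rightarrow$) Suppose that $C$ is arithmetic, with data $c$ and $\phi$. By Farkas' lemma, there is a $\xi^0\in\R^n$ such that $\xi^0_{i(a)}-p^a\cdot\xi^0\ge0$ for all $a$ with $\alpha^a=\beta^a=0$, with strict inequality for those that are not critical. By \eqref{eq:circ}, equality holds for the critical ones. Let $\xi=\theta\xi^0+Ng$, with $\theta>0$ small and $N$ large. Then
$$b^a(t):=\alpha^at+\beta^a+\xi_{i(a)}-p^a\cdot\xi$$
vanishes for critical $a$, and there is an $\eta>0$ such that $b^a(t)\ge2\eta$ for all other $a$ and all $t\ge0$.

Let $\chi_j(t)=\eta\cos(2\pi(t-\phi_j)/c)$ for $j\in C$, where $\pi$ now has its usual meaning, and let $\chi_j=0$ for $j\notin C$. Then $Q^a\chi=\chi_{i(a)}$ for the critical actions of $C$. For $t\ge0$ define
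$$r^a(t)=r^a(\infty)+\E^a\big[g_J(t-S)+w_J+\xi_J+\chi_J(t-S);\,S>t\big].$$
These rewards are regular and have the prescribed limits. Let $v$ be the corresponding solution. Put $V(t)=v(t)-gt-w-\xi$ for $t\ge0$ and $V(t)=\chi(t)$ for $t<0$. Then
$$V_i(t)=\max_{a\in A_i}\big(-b^a(t)+Q^aV(t)\big)\quad\text{for }t\ge0.$$
By Lemma \ref{lem:compare}, every entry of $V$ is at most $\eta$. The same lemma, with a chain that uses critical actions, gives $V_i\ge\chi_i$ for $i\in C$. So at a state of $C$, a critical action yields at least $-\eta$ and any other action yields at most $-\eta$. The maximum is therefore attained by a critical action, and Lemma \ref{lem:compare} now gives $V_i\le\chi_i$. Hence $V_i=\chi_i$ for $i\in C$, and \eqref{eq:blackwell} fails for $h=c/2$.
\end{proof}

The linear key renewal theorem holds for every directly Riemann integrable reward. In Theorem \ref{thm:program}, right-continuity cannot simply be dropped.

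\begin{example}\label{ex:aim}
Take one state and two actions. The holding time is $1$ or $\sqrt2$, with probabilities $(\frac23,\frac13)$ under the first action and $(\frac13,\frac23)$ under the second. Let both rewards be the indicator function of $\{0\}$. Then $v(t)$ is the largest probability of having an epoch exactly at $0$, and $v$ vanishes off $\Z+\sqrt2\,\Z$.

Start at $t=k(1+\sqrt2)$ and write the time left as $x+y\sqrt2$ with $x,y\in\Z$. Always use the action that decreases the larger of $x$ and $y$ with probability $\frac23$. Then $|x-y|$ is a random walk, reflected at $0$, that steps down with probability $\frac23$. Its two-step chain on the even integers is stochastically monotone and has stationary mass $\frac12$ at $0$. After $2k$ steps we have $x+y=0$, so $x=y=0$ with probability at least $\frac12$. Hence $v(t)-v(t+\frac12)\ge\frac12$ for all these $t$, although $g=0$.
\end{example}

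\section{Applications}

\subsection{The constant term}
In games with simultaneous moves, $v(t)-gt$ can be unbounded even when all holding times equal one \cite{BK2}. With perfect information and second moments, we recover the two-term expansion of linear renewal theory.

\begin{theorem}\label{thm:constant}
Suppose that \eqref{eq:main} has perfect information, that $\E^aS^2<\infty$, and that each $r^a$ is regular with $r^a-r^a(\infty)$ directly Riemann integrable on $[0,\infty)$. Assume either that there is no discrete trap, or that every $f_i$ is the maximum and no critical class is arithmetic. Then $v(t)-gt$ converges as $t\to\infty$.
\end{theorem}

\begin{proof}
The integrability assumptions imply that $z=\max_a|z^a|$ has $[z]_0<\infty$. By \eqref{eq:opt} and \eqref{eq:normal}, Lemma \ref{lem:compare} applies to $\pm u$ with $x=t_1$. So $u$ is bounded, and $u(s_k)\to\xi$ for some sequence $s_k\to\infty$ and some $\xi\in\R^n$.

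By Theorem \ref{thm:game} or Theorem \ref{thm:program}, $u(t+h)-u(t)\to0$ for every $h$. The convergence is uniform for bounded $h$, by the uniform convergence theorem for measurable slowly varying functions \cite[Theorem 1.2.1]{BGT}. Passing to the limit in \eqref{eq:normal} gives $\xi_i=f_i'((-\beta^a+p^a\cdot\xi)_a)$. Hence Lemma \ref{lem:compare} also applies to $\pm(u-\xi)$. For $t\ge s_k\ge t_1$ it gives
$$\|u(t)-\xi\|\le\sup_{[s_k-\ell,\,s_k]}\|u-\xi\|+\psi(\ell)\sup_\R\|u-\xi\|+\kappa[z]_{s_k}.$$
Let $k\to\infty$ and then $\ell\to\infty$.
\end{proof}

The limit need not be achieved by a stationary policy. In Example \ref{ex:aim}, replace the reward by the indicator function of $[0,h)$. Theorem \ref{thm:constant} now applies, and $\lim_tv(t)\ge\frac12$ for every $h>0$. By Blackwell's theorem, the limit for each stationary policy is at most $h$.

\subsection{A turnpike theorem}
For a long horizon, the best first decisions are also optimal for the long-run average reward. Only first moments are needed for this.

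\begin{corollary}
Consider a Markov renewal program with regular rewards and no arithmetic critical class. There is a $t_*$ with the following property. If the actions $a_1,\dots,a_n$ attain the maxima in \eqref{eq:main} at some time $t\ge t_*$, then the stationary policy that always uses $a_i$ at state $i$ has gain $g$.
\end{corollary}

\begin{proof}
There are finitely many such policies, so we may assume that the policy attains the maxima at a sequence of times $s_k\to\infty$. Since $u(t)=o(t)$, each $\alpha^{a_i}$ is zero. Let $\nu$ be a stationary distribution of the matrix $(p^{a_i}_j)$. By \eqref{eq:normal},
$$\sum_i\nu_i\beta^{a_i}=\sum_i\nu_i\Big(z^{a_i}(s_k)+\E^{a_i}\big[u_J(s_k-S)-u_J(s_k)\big]\Big).$$
The right side tends to zero by Theorem \ref{thm:program} and dominated convergence. So $\beta^{a_i}=0$ at every recurrent state. The reward of the policy from $(i,t)$ equals $g_it+w_i$ plus the expected sum of the terms $z^a(T_k)-\beta^a$ over the epochs $T_k\ge0$, where $a$ is the action used. The first terms contribute $o(t)$. The second contribute $O(1)$, because the expected number of visits to transient states is finite.
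\end{proof}

\subsection{The renewal decision problem}
Derman, Lieberman, and Ross \cite{DLR} considered a system that must be kept running for a time $t$ by replacing a component whenever it fails. There are finitely many types of component, and type $a$ has cost $c_a>0$ and a lifetime $S$ with finite mean. The minimal expected cost satisfies
$$V(t)=\min_a\big(c_a+\E^aV(t-S)\big)\text{ for }t\ge0,\qquad V(t)=0\text{ for }t<0.$$
So $-V$ is the value of a program with one state. Its critical actions are the types that attain $\gamma=\min_ac_a/\E^aS$. Suppose that the lifetimes of these types are not all concentrated on one lattice $c\Z$. Then Theorem \ref{thm:program} gives $V(t+h)-V(t)\to\gamma h$. If all lifetimes also have finite variance, then $V(t)-\gamma t$ converges by Theorem \ref{thm:constant}.

\end{document}
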